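# Strange Attractors in the Nonequilibrium Dicke Model with Equal Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cold atoms in a lossy optical cavity realize a generalized Dicke model with equal co- and counter-rotating couplings. The established semiclassical phase diagram of this model contains fixed points and a single limit cycle. We prove that this list of attractors is incomplete. Within the region assigned to the limit cycle, the cavity field can be clamped near a constant value while the collective spin performs Rabi rotations. We derive the return map for this motion with controlled errors and reduce it to the logistic family. This yields strange attractors for a set of cavity frequencies of positive measure, horseshoes throughout an interval of frequencies, and new stable cycles. We also show that the known limit cycle is unstable at strong pumping, with a Floquet exponent that tends to one third of the cavity loss rate. An explicit bound explains why the chaotic motion was not seen in earlier work.

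## I. Introduction

A Bose–Einstein condensate in a transversely pumped cavity realizes the Dicke model as an open system [1], in close analogy with an earlier Raman proposal [2]. Two momentum states form a collective spin $\mathbf S$, which couples to a cavity mode $\psi$ with loss rate $\kappa$. The co- and counter-rotating couplings are equal, $g=g'$, and the atoms shift the cavity resonance through a back-reaction term $US_z\psi^\dagger\psi$. Since the system is driven and lossy, its phases are the attractors of its equations of motion.

These attractors were mapped out semiclassically by Keeling, Bhaseen and Simons [3], and more fully by Bhaseen, Mayoh, Simons and Keeling [4]. For $g=g'$ their phase diagram contains normal and inverted states and two kinds of superradiant fixed point. For $U>0$ it also contains persistent oscillations, identified as a limit cycle at constant $S_z$. The same picture underlies later work at finite atom number [5]. Chaos is present at $\kappa=0$ [6] but is excluded as $\kappa\to\infty$, and Ref. [4] asks whether strange attractors occur in between. Its numerical survey found none.

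Chaos has since been found numerically in several extensions of the model. These include unequal couplings [7], incoherent pumping [8], bath noise at finite spin [9], and additional momentum states [10,11], where it has also been seen experimentally [11]. To our knowledge, no chaotic attractor has been exhibited for the original equations with $g=g'$.

Here we prove that these equations have strange attractors, at parameters where none of the previously listed states is stable. We treat each passage of the cavity through resonance as a sudden kick. This idea is familiar from optomechanics [12] and from Landau–Zener–Stückelberg interferometry [13], and the resulting map has an intensity dependent phase like that of Ikeda [14]. We reduce it to the logistic family by a rescaling of the type used for homoclinic tangencies [15]. We then apply a theorem of Wang and Young [16], which builds on the work of Benedicks and Carleson [17].

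In Sec. II we introduce the model and state our results. In Sec. III we derive the return map, and in Sec. IV we establish its chaotic dynamics. In Sec. V we show that the known limit cycle is unstable. In Sec. VI we discuss the experimental parameters, and we conclude in Sec. VII. The appendices contain the error estimates and the hypotheses of the Wang–Young theorem.

## II. Model and Principal Results

### A. Equations of Motion and Known Attractors

For $g=g'$ the semiclassical equations of Ref. [4] are

$$
\begin{aligned}
\dot\psi&=-(\kappa+i\Omega)\psi-2igS_x, &\dot S_x&=-\Lambda S_y,\\
\dot S_y&=\Lambda S_x-4g\psi_1S_z, &\dot S_z&=4g\psi_1S_y,
\end{aligned}\tag{1}
$$

where $\psi=\psi_1+i\psi_2$ and $|\mathbf S|=N/2$. The shifted cavity and atomic frequencies are $\Omega=\omega+US_z$ and $\Lambda=\omega_0+U|\psi|^2$. We take $\kappa,\omega_0,g>0$. After rescaling the variables, $N$ enters only through $UN$ and $g^2N$. The equations are invariant under parity, $(\psi,S_x,S_y)\to-(\psi,S_x,S_y)$, and under the duality $(\mathbf S,\psi,\omega)\to(-\mathbf S,\psi^*,-\omega)$.

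We work in the region of persistent oscillations,

$$U>0,\qquad |\omega|<A\equiv UN/2. \tag{2}$$

Here $\Lambda>0$, so every fixed point has $S_y=0$. If $S_x\neq0$, eliminating $\psi$ gives

$$\omega_0(\kappa^2+\Omega^2)+\frac{4g^2}{U}\left(\Omega^2+A^2-\omega^2\right)=0,$$

which is impossible. The only fixed points are therefore the normal and inverted states, and both are unstable in this region [4].

Equation (1) also implies

$$\dot\psi_1=-\kappa\psi_1+\Omega\psi_2,\qquad \dot\Omega=4gUS_y\psi_1. \tag{3}$$

The cylinder $\mathcal C=\{\psi_1=0,\ \Omega=0\}$ is thus invariant. The limit cycle of Refs. [3,4] lies on it.

### B. Statement of Results

By a *strange attractor* we mean an attractor with a trapping region that carries a Sinai–Ruelle–Bowen (SRB) measure. This is an invariant measure with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds.

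We measure frequencies in units of

$$\nu=4g\sqrt{\omega_0/U},$$

which is the Rabi frequency in a real cavity field of intensity $\omega_0/U$. The independent parameters are then $\kappa$, $A$, $\omega_0$ and $\omega$, with $g^2N=A/8\omega_0$.

**Result 1.** *Fix an integer $n\ge1$. There is a constant $k_0>0$ such that the following holds if $\kappa$ is large enough, $A$ is then large enough, and $\omega_0>0$ is then small enough. Let*

$$\mathcal I=\{-A\cos(k/2\kappa):\ k_0/2\le k\le k_0\}.$$

*(a) For every $\omega\in\mathcal I$, a return map of Eq. (1) has a hyperbolic invariant set conjugate to the full shift on $2n$ symbols.*

*(b) For every $\omega_1\in\mathcal I$, the interval $[\omega_1,\omega_1+8\pi\kappa/k_0]$ contains a set of $\omega$ of positive Lebesgue measure for which Eq. (1) has a strange attractor. An SRB measure on it gives the time averages for a set of initial conditions of positive volume.*

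*(c) For each $j\le n$, the same interval contains an open set of $\omega$ for which there is a stable limit cycle that closes after exactly $j$ rotations of the spin.*

*On all these sets the spin rotates about the $x$ axis, and $\psi=\sqrt{\omega_0/U}\,[1+O(A^{-1/2})]$.*

These attractors break parity, so they occur in pairs. The duality gives corresponding attractors at positive $\omega$. Since the length of $\mathcal I$ is proportional to $A$, the number of chaotic frequency windows grows at least linearly with $A$.

Our second result involves the pump parameter

$$R^2=4g^2(A^2-\omega^2)/U,$$

for which $R^{2/3}$ is a frequency.

**Result 2.** *In the region (2), the cylinder $\mathcal C$ contains exactly one periodic orbit. Its larger transverse Floquet exponent satisfies*

$$\frac{\lambda_\perp}{\kappa}\to\frac13\qquad\text{as}\qquad \frac{\kappa}{R^{2/3}}\to0,\quad\frac{\omega_0}{R^{2/3}}\to0. \tag{4}$$

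In the setting of Result 1, $R^2=(A^2-\omega^2)/4\omega_0$ diverges as $\omega_0\to0$. For small enough $\omega_0$, both fixed points and the known limit cycle are therefore unstable there.

## III. Clamped Cavity Field and the Return Map

We now derive an explicit return map. Closeness of maps will always mean closeness in the $C^3$ norm on compact sets, jointly in the state and the cavity frequency.

### A. Clamped Field Variables

Set $\nu=1$ and $\psi_0=\sqrt{\omega_0/U}$, and define

$$\psi=\psi_0(1+\delta),\quad x=1+\mathrm{Re}\,\delta,\quad y=\mathrm{Im}\,\delta,\quad s=\frac{2gS_x}{\psi_0},\quad w=\Omega+s.$$

Then $\Lambda=\omega_0(2x+|\delta|^2)$ and $US_x=2\omega_0s$. Equation (1) gives

$$\dot\Omega=xUS_y,\qquad \dot s=-\left(x+\tfrac12|\delta|^2\right)US_y .$$

The leading terms cancel in $\dot w$. This cancellation singles out the intensity $\omega_0/U$, and allows the field to stay nearly constant while the spin rotates.

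Write $US_z=A_s\cos\tau$ and $US_y=-A_s\sin\tau$, where $A_s=(A^2-4\omega_0^2s^2)^{1/2}$. The exact equations become

$$
\begin{aligned}
\dot\delta&=-(\kappa+i\Omega)\delta-(\kappa+iw),\\
\dot w&=\tfrac12A_s|\delta|^2\sin\tau,\\
\dot\tau&=x-2\omega_0^2A_s^{-1}s\,(2x+|\delta|^2)\cos\tau,
\end{aligned}\tag{5}
$$

with $\Omega=\omega+A_s\cos\tau$. At fixed $A$ and small $\omega_0$, the variables $(\delta,w,\tau)$ are good coordinates on any compact set, and Eq. (5) is analytic in $\omega_0$. The limit $\omega_0\to0$ is therefore regular.

In this limit we may use $\tau$ as the independent variable while $x>0$:

$$x\delta'=-(\kappa+i\Omega)\delta-(\kappa+iw),\qquad xw'=\tfrac12A|\delta|^2\sin\tau, \tag{6}$$

where now $\Omega=\omega+A\cos\tau$. The return map evolves $(\delta,w)$ from $\tau=-\pi$ to $\tau=\pi$. On a compact set whose orbits keep $x>0$, the return map of Eq. (5) converges to that of Eq. (6) with all derivatives. Both maps are diffeomorphisms onto their images.

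### B. Resonant Kicks

Write $\omega=-A\cos\phi+\eta$, with $0<\phi<\pi$ and $\eta$ bounded. For large $A$ the cavity is far from resonance except near $\tau=\pm\phi$. Each crossing produces a field deviation of order $A^{-1/2}$, so we set $\zeta=\sqrt A\,\delta$.

The limiting dynamics consists of the evolution

$$\zeta'=-[\kappa+i(\Omega+w)]\zeta,\qquad w'=\tfrac12|\zeta|^2\sin\tau, \tag{7}$$

interrupted by the kicks

$$\zeta\to\zeta-\gamma e^{\pm i\pi/4}(\kappa+iw)\quad\text{at }\tau=\mp\phi,\qquad \gamma=\sqrt{\frac{2\pi}{\sin\phi}}. \tag{8}$$

In Appendix A we prove that, at fixed $\kappa$, the return maps of Eq. (6) and of Eqs. (7) and (8) differ by $O(A^{-1/10})$ in the variables $(\zeta,w)$. The same holds for their derivatives with respect to the initial data and $\eta$. The estimate is uniform on compact sets of the data, $\eta$ and $\phi$, and $\zeta$ stays bounded along the orbits.

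### C. Explicit Form of the Map

Between kicks $|\zeta|^2$ decays as $e^{-2\kappa\tau}$, so Eq. (7) can be integrated. Just before the first kick we write

$$w=\kappa u,\qquad \zeta=-\gamma\kappa e^{i\pi/4}Z .$$

We use $(u,Z)\in\mathbb R\times\mathbb C$ as coordinates on the section $\tau=-\pi$, by propagating with Eq. (7). This change of coordinates contains $A$ only through a constant phase, so it preserves the error estimate.

The damping and the phase accumulated between the two kicks are described by

$$k=2\kappa\phi,\qquad \theta=\frac\pi2-\int_{-\phi}^{\phi}\Omega\,d\tau=\frac\pi2-2A(\sin\phi-\phi\cos\phi)-2\phi\eta. \tag{9}$$

The first kick replaces $Z$ by $Z_1=1+iu+Z$. After it, $w'=\pi\kappa^2|Z_1|^2f(\tau)$, where

$$f(\tau)=\frac{\sin\tau}{\sin\phi}\,e^{-2\kappa(\tau+\phi)} .$$

Integrating once and twice gives

$$\frac{w(\phi)}{\kappa}=u-\alpha|Z_1|^2,\qquad \int_{-\phi}^{\phi}w\,d\tau=ku-\beta|Z_1|^2,$$

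with

$$\alpha=-\pi\kappa\int_{-\phi}^{\phi}f\,d\tau,\qquad \beta=-\pi\kappa^2\int_{-\phi}^{\phi}(\phi-\tau)f\,d\tau .$$

Just after the second kick we write $w=\kappa u_1$ and $\zeta=-\gamma\kappa e^{-i\pi/4}Z_2$. Then

$$
\begin{aligned}
Z_1&=1+iu+Z,\qquad u_1=u-\alpha|Z_1|^2,\\
Z_2&=1+iu_1+e^{-k}e^{i(\theta-ku+\beta|Z_1|^2)}Z_1 .
\end{aligned}\tag{10}
$$

Evolving on to $\tau=2\pi-\phi$ completes the map:

$$u\to F(u,Z,\theta)\equiv u_1+C|Z_2|^2,\qquad Z\to e^{k-2\pi\kappa}e^{-i\Theta}Z_2, \tag{11}$$

where

$$C=\pi\kappa e^{2k}\int_\phi^{2\pi-\phi}f\,d\tau,\qquad \Theta=\frac\pi2+\int_\phi^{2\pi-\phi}(\Omega+w)\,d\tau .$$

We now let $\kappa\to\infty$ at fixed $k$. The phase $\Theta$ is real, and its derivatives with respect to $(u,Z,\theta)$ are $O(\kappa)$. The second component of Eq. (11) therefore has $C^3$ norm $O(\kappa^3e^{-2\pi\kappa})$. Rescaling $\tau$ in the integrals gives

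$$
\begin{aligned}
\alpha&\to\pi k\int_0^1(1-2\sigma)e^{-2k\sigma}d\sigma=\frac{\pi k^2}{3}[1+O(k)],\\
\beta&\to\pi k^2\int_0^1(1-\sigma)(1-2\sigma)e^{-2k\sigma}d\sigma=\frac{\pi k^2}{6}[1+O(k)],\\
C&\to\pi k\int_0^\infty(1+2\sigma)e^{-2k\sigma}d\sigma=\frac{\pi}{2k}(1+k).
\end{aligned}\tag{12}
$$

From now on $F$ denotes the function with these limiting coefficients.

Combining the three limits, we reach the following conclusion. Fix $k_0$ and a compact set of $(u,Z)$. By choosing $\kappa$, then $A$, then $\omega_0$, the return map of Eq. (1) can be brought arbitrarily close to

$$(u,Z)\to\big(F(u,Z,\theta),\,0\big). \tag{13}$$

This holds uniformly for $k_0/2\le k\le k_0$ and $0\le\eta\le2\pi/\phi$. Over this range of $\eta$ the phase $\theta$ covers two full periods, while $\omega$ changes by at most $8\pi\kappa/k_0$. It remains to find behavior of Eq. (13) that survives small perturbations.

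## IV. Chaotic Dynamics

### A. Destructive Interference of the Kicks

The two terms in $Z_2$ have moduli $P=|1+iu_1|$ and $Q=e^{-k}|Z_1|$. With $D=P-Q$ we have

$$F=u_1+CD^2+4CPQ\sin^2(\chi/2), \tag{14}$$

where

$$\chi=\theta-ku+\beta|Z_1|^2+\arg Z_1-\arg(1+iu_1)-\pi .$$

We consider small $k$, near a point where the two moduli are equal. For $Z=0$ and $u=V/k^2$, Eq. (12) gives $k^2u_1\to V-\pi V^2/3$. Near $V=6/\pi$ it follows that $k^2D\to\pi V^2/3-2V$. Hence $D$ vanishes at a point $u_0$ with $k^2u_0\to6/\pi$.

In the region $|u-u_0|\le2/k$, $|Z|\le1$, we then have, uniformly as $k\to0$,

$$k^2P,\quad k^2Q,\quad -k^2u_1\ \to\ 6/\pi, \tag{15}$$

together with $2\alpha u\to4$ and $2\beta u\to2$. Using $|Z_1|^2=(1+\mathrm{Re}\,Z)^2+(u+\mathrm{Im}\,Z)^2$, the gradients with respect to $(u,\mathrm{Re}\,Z,\mathrm{Im}\,Z)$ satisfy

$$
\begin{gathered}
\nabla u_1\to(-3,0,-4),\qquad\nabla P\to(3,0,4),\qquad\nabla Q\to(1,0,1),\\
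\nabla D\to(2,0,3),\qquad\nabla\chi\to(2,0,2).
\end{gathered}\tag{16}
$$

All higher derivatives of these five functions remain bounded.

### B. Horseshoes

Set $Z=0$ and let $\theta$ be arbitrary. Since $\partial_u\chi\to2$, there is an interval $K$, within a bounded distance of $u_0$, on which a branch of $\chi$ increases from $-\pi/2$ to $2\pi(n-1)+\pi/2$.

On $K$ we have $D=O(1)$. Thus $u_1+CD^2=-u_0[1+o(1)]$, and its derivative is $O(k^{-1})$. Moreover $4CPQ\sim72/\pi k^5$, with derivative $O(k^{-3})$. It follows that $F$ lies below $K$ at the $n$ zeros of $\sin(\chi/2)$, and above $K$ wherever $\cos\chi=0$.

Wherever $F$ lies in $K$, Eq. (14) forces $\sin^2(\chi/2)\sim k^3/6$. At such points $\partial_uF$ is of order $k^{-7/2}$ and has the sign of $\sin\chi$. The interior of $K$ therefore contains $2n$ disjoint intervals, each mapped monotonically onto $K$ with large slope.

The same holds for $F(\cdot,Z,\theta)$ with $Z$ in a small disk. Any embedding sufficiently close to Eq. (13) then stretches $2n$ disjoint slabs across $K$ and strongly contracts the $Z$ directions. These are the Conley–Moser conditions [18], which give a hyperbolic set conjugate to the full shift on $2n$ symbols. The required closeness is uniform in $\theta$ and in $k_0/2\le k\le k_0$, by compactness. Taking $\eta=0$ proves Result 1(a).

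### C. Reduction to the Logistic Family

Horseshoes need not attract. To obtain attractors, we place a minimum of $F$ near the diagonal $F=u$.

At $Z=0$ consider

$$u_1+CD^2-u=CD^2-\alpha(1+u^2).$$

This is negative at $u_0$. It is positive at $u_0+1/k$, where $CD^2\sim2\pi/k^3$. Let $u_*$ be a zero between these points. The value $D_*$ of $D$ there is positive, and

$$CD_*^2\sim\frac{12}{\pi k^2},\qquad 2CD_*\sim2\sqrt6\,k^{-3/2}. \tag{17}$$

Choose $\theta_*$ so that $\chi=0$ at $(u_*,0,\theta_*)$. Then $F(u_*,0,\theta_*)=u_*$.

We magnify a neighborhood of this point by setting

$$u=u_*+k^{7/2}X,\qquad Z=k^{7/2}z,\qquad \theta=\theta_*+k^{7/2}\vartheta,$$

with $z=z_1+iz_2$. By Eq. (16), $u_1$ changes by $O(k^{7/2})$, while

$$D=D_*+k^{7/2}[2X+3z_2+o(1)],\qquad \chi=k^{7/2}[\vartheta+2X+2z_2+o(1)].$$

Substituting into Eq. (14), and using Eqs. (15) and (17), gives $F=u_*+k^2W_k(X,z,\vartheta)$, where

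$$W_k\to W=2\sqrt6\,(2X+3z_2)+\frac{18}{\pi}(\vartheta+2X+2z_2)^2 . \tag{18}$$

The convergence holds with all derivatives on compact sets. In these variables the map is $X\to W_k/\varepsilon$, with $\varepsilon=k^{3/2}$.

At $z=0$ the function $W$ has a single critical point in $X$, located at $\vartheta+2X=-\pi\sqrt6/18$. There

$$\tfrac12\partial_X^2W=\frac{72}{\pi},\qquad \partial_{z_2}W=2\sqrt6,\qquad W=-2\sqrt6\,\vartheta-\frac\pi3 . \tag{19}$$

By the implicit function theorem, $W_k(\cdot,0,\vartheta)$ has a nearby critical point $c(\vartheta)$. Let $\mu(\vartheta)$ be half the second derivative at this point. We introduce new variables $\xi$ and $Y=Y_1+iY_2$, and a new parameter $p$, by

$$X=c+\frac{\varepsilon\xi}{\mu},\qquad z=\frac{\pi\varepsilon^2}{1440\sqrt6}\,Y,\qquad p=\frac{\mu}{\varepsilon^2}\big[W_k(c,0,\vartheta)-\varepsilon c\big].$$

By Eq. (19), $\varepsilon^2p$ converges with its derivatives to a linear function of $\vartheta$ with nonzero slope. The range $-2\le p\le1$ therefore corresponds diffeomorphically to an interval of $\vartheta$ near $-\pi/6\sqrt6$, and hence to an interval of $\omega$. The derivatives of $\vartheta$ with respect to $p$ are $O(\varepsilon^2)$.

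The image of $\xi$ is $\mu(W_k-\varepsilon c)/\varepsilon^2$. We expand this about $(X,z)=(c,0)$. The constant term is $p$, the term linear in $\xi$ vanishes, and the quadratic term is $\xi^2$. The term linear in $Y$ tends to $Y_2/10$ by Eq. (19). The remainder and its derivatives are $O(\varepsilon)$. As $k\to0$, the map (13) thus converges to

$$(\xi,Y)\to\left(\xi^2+p+\tfrac1{10}Y_2,\ 0\right) \tag{20}$$

in $C^3$, jointly in $(\xi,Y,p)$. At $Y=0$ this is the logistic family in its quadratic form.

We first fix $k_0$ small. For $k_0/2\le k\le k_0$ the above changes of variables and their inverses have bounded derivatives. We then choose $\kappa$, $A$ and $\omega_0$ as in Sec. III C. In this way the return map of Eq. (1) is brought as close as we wish to Eq. (20).

### D. Strange Attractors and Stable Cycles

In Appendix B we verify that Eq. (20) satisfies the hypotheses of the Wang–Young theorem on the box $|\xi|\le1.7$, $|Y|\le1$. The return map of Eq. (1) sends this box into its interior. By that theorem, it has an SRB measure for a set of $p$, and hence of $\omega$, of positive Lebesgue measure.

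The derivative of the return map is close to a matrix of rank one, so it contracts all two-dimensional areas. The two remaining Lyapunov exponents are therefore negative. Passing to an ergodic component gives an ergodic SRB measure without zero exponents. Such a measure describes the time averages of a set of initial conditions of positive volume [19]. Since the return time is bounded above and below, these properties carry over to the flow. This proves Result 1(b).

For each $j$, the map $\xi\to\xi^2+p$ has a superstable orbit of period $j$ for some $p\in[-2,0]$. This orbit is a hyperbolic sink of Eq. (20), and so persists under small perturbations. This proves Result 1(c). The estimate for $\psi$ follows from the bound on $\zeta$ in Appendix A.

## V. Instability of the Persistent Oscillations

Having constructed the new attractors, we turn to the known limit cycle and prove Result 2. Write

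$$\sqrt U\psi=a+ib,\qquad(\sigma_x,\sigma_y)=2g\sqrt U\,(S_x,S_y).$$

On $\mathcal C$ we have $\sigma_x^2+\sigma_y^2=R^2$. In this section we choose the unit of frequency so that $R=1$.

### A. Motion on the Cylinder

On $\mathcal C$, Eq. (1) reduces to

$$\dot b=-\kappa b-\sigma_x,\qquad\dot\sigma_x=-\Lambda\sigma_y,\qquad\dot\sigma_y=\Lambda\sigma_x, \tag{21}$$

with $\Lambda=\omega_0+b^2$. Orbits are bounded and the azimuth of the spin increases strictly. A periodic orbit therefore exists, and every periodic orbit encircles the cylinder. Two of them would bound an invariant annulus, which is impossible because the divergence is $-\kappa$. The periodic orbit is thus unique, and parity acts on it as a shift by half its period $T$.

The quantity $I=\sigma_y+\omega_0b+b^3/3$ obeys $\dot I=-\kappa\Lambda b$. At $\kappa=0$, the level $I=0$ is a regular periodic orbit for every $\omega_0\ge0$. For $\omega_0=0$ it satisfies $\ddot b=-b^5/3$.

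On the section $b=0$, $\sigma_x<0$, the return map is $I\to I-\kappa\mathcal M$, where $\mathcal M=\int\Lambda b\,dt$ is analytic in $(I,\kappa,\omega_0)$. By symmetry $\mathcal M=0$ at $I=\kappa=0$. Liouville's formula gives the derivative of the return map as $e^{-\kappa T}$, so $\partial_I\mathcal M=T\neq0$ there. By the implicit function theorem, the limit cycle depends analytically on $(\kappa,\omega_0)$ near $\kappa=0$, including at $\omega_0=0$. At $\kappa=0$ it reduces to the orbit $I=0$.

### B. Transverse Floquet Exponent

Linearizing Eq. (3) about the cycle gives the closed system

$$\dot a=-\kappa a+b\,\Omega,\qquad\dot\Omega=2\sigma_ya. \tag{22}$$

Both $b$ and $\sigma_y$ change sign after half a period. The monodromy matrix is therefore the square of the matrix that sends $(a,\Omega)$ at $t=0$ to $(a,-\Omega)$ at $t=T/2$. This half-period matrix has determinant $-e^{-\kappa T/2}$.

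At $\kappa=0$, Eq. (22) has the solution $(a,\Omega)=(\Lambda,-2\sigma_x)$, which is an eigenvector with eigenvalue $1$. The other eigenvalue is then $-1$. The first eigenvalue is simple, so it continues analytically to a function $m(\kappa,\omega_0)$ with $m(0,\omega_0)=1$. Its Floquet exponent has the form

$$\frac2T\ln m=\kappa\,\ell(\kappa,\omega_0),$$

where $\ell$ is analytic near $(0,0)$.

To evaluate $\ell$, we fix $\omega_0>0$ and set $q=a/\Lambda$ and $h=\Omega\Lambda+2a\sigma_x$. Equations (21) and (22) give

$$\Lambda^2\dot q=bh-\kappa a(\omega_0-b^2),\qquad\dot h=2\kappa(a\dot b-b\dot a).$$

In terms of $r=h-2\kappa q(\omega_0b-b^3/3)$, these become

$$
\begin{aligned}
\Lambda^2\dot q&=br+\kappa q\left(\tfrac13b^4+2\omega_0b^2-\omega_0^2\right),\\
\dot r&=-4\kappa b\left(\omega_0+\tfrac13b^2\right)\dot q .
\end{aligned}\tag{23}
$$

The Floquet solution belonging to $m$ has $q=1+O(\kappa)$ and $r=O(\kappa)$. It satisfies $q(T/2)=mq(0)$ and $r(T/2)=-mr(0)$. Equation (23) gives $\dot q=O(\kappa)$ and $\dot r=O(\kappa^2)$. The sign reversal of $r$ then forces $r=O(\kappa^2)$.

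Integrating the first line of Eq. (23) now yields

$$\ell(0,\omega_0)=\frac13+\frac43\left\langle\frac{\omega_0(b^2-\omega_0)}{(\omega_0+b^2)^2}\right\rangle, \tag{24}$$

where the brackets denote the time average over the orbit $I=0$. The averaged function has modulus at most one. As $\omega_0\to0$ it tends to zero, except at the two instants where $b=0$. Dominated convergence gives $\ell(0,0)=1/3$.

The two transverse exponents sum to $-\kappa$, so this one is the larger. Continuity of $\ell$ then proves Eq. (4).

## VI. Implications for Experiments

On the attractors of Result 1, $\Omega$ changes sign twice in every rotation of the spin. We now show that no attractor can have a sign-changing $\Omega$ when

$$\kappa^3>8|U|g^2N^2 . \tag{25}$$

The argument applies to either sign of $U$.

Choose $B>gN/\kappa$ such that $\kappa^2>8g|U|NB$. Since $d|\psi|/dt\le-\kappa|\psi|+gN$, we eventually have $|\psi|\le B$. Consider the cone

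$$\kappa|\psi_1|\le2B|\Omega| .$$

Equation (3) gives $|\dot\Omega|\le2g|U|N|\psi_1|$. Outside the cone, and on its boundary, it also gives $d|\psi_1|/dt\le-\kappa|\psi_1|/2$. On the boundary, away from $\psi_1=\Omega=0$, we therefore have

$$\frac{d}{dt}\big(\kappa|\psi_1|-2B|\Omega|\big)\le\left(4g|U|NB-\tfrac12\kappa^2\right)|\psi_1|<0 .$$

A trajectory that enters the cone thus stays in it. Its $\Omega$ cannot then change sign, because the set $\psi_1=\Omega=0$ is invariant. A trajectory that never enters the cone converges exponentially to that set.

For $\kappa=8.1$ MHz and $|U|N=13.3$ MHz, the values quoted in Ref. [4] for the experiment [1], Eq. (25) holds up to $g\sqrt N=2.2$ MHz. It also holds for the persistent oscillations displayed in Ref. [4], which have $UN=40$ MHz and $g\sqrt N=1$ MHz. The motion found here could not have appeared at those parameters.

Result 1 shows, on the other hand, that $\kappa\gg\omega_0$ is not by itself enough to exclude chaos, since $\omega_0/\kappa$ is arbitrarily small there. The chaotic regime has $UN\gg\kappa$ and $g\sqrt N\gg\kappa$. It could be recognized by an almost real cavity field of intensity $\omega_0/U$, whereas the field is purely imaginary on the known limit cycle.

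## VII. Conclusions

We have shown that the open Dicke model with equal couplings has strange attractors, horseshoes and additional stable limit cycles. They lie in the region previously assigned to a single limit cycle, and that cycle is itself unstable at strong pumping. The chaos arises from interference between two passages of the cavity through resonance. It needs no extra atomic levels, coupling imbalance or noise.

Result 1 is an existence statement. We have not computed its thresholds, and the attractors and frequency windows that we construct are small. It would be useful to follow them towards experimental parameters, for which the explicit map in Eqs. (10) and (11) offers a starting point. Their robustness against quantum fluctuations also remains to be studied.

## Appendix A: Error Estimates for the Kicked Dynamics

To control derivatives, we allow complex data in Eq. (6). We replace $\delta^*$ by an independent variable $\tilde\delta=\tilde\zeta/\sqrt A$, which obeys the equation for $\delta$ with $i\to-i$. Thus

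$$x=1+\frac{\delta+\tilde\delta}{2},\qquad y=\frac{\delta-\tilde\delta}{2i},\qquad|\delta|^2\to\delta\tilde\delta .$$

The initial values of $(\zeta,\tilde\zeta,w)$, together with $\eta$, range over a compact subset of $\mathbb C^4$. The quantities $\tau$, $A$, $\kappa$ and $\phi$ remain real, with $\kappa$ fixed and $\phi$ in a compact subset of $(0,\pi)$. The explicit solutions of the complexified Eqs. (7) and (8) are bounded uniformly in $A$, because $\mathrm{Im}\,\Omega$ is bounded.

### 1. The Phase

Suppose that $|\zeta|,|\tilde\zeta|,|w|\le M$ on an initial part of $[-\pi,\pi]$. Error constants may depend on $M$. Then $x-1$ and $y$ are $O(A^{-1/2})$, and $w'=O(1)$. Define

$$t=\int_{-\pi}^\tau\frac{d\tau}{x},\qquad\Phi=\int_{-\pi}^\tau\frac{\Omega\,d\tau}{x},\qquad G=(\kappa+iw)e^{\kappa t}.$$

Both $G$ and $G'$ are bounded. Equation (6) gives exactly

$$\zeta=e^{-\kappa t-i\Phi}[\zeta(-\pi)-J],\qquad J=\sqrt A\int_{-\pi}^\tau Ge^{i\Phi}\frac{d\tau}{x}. \tag{A1}$$

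The same formula with $i\to-i$ holds for $\tilde\zeta$.

Since $\Omega$ is of order $A$, we cannot replace $x$ by $1$ in $\Phi$. However, Eq. (6) implies $xy'=-\kappa y-\Omega(x-1)-w$, so that

$$\frac\Omega x=\Omega+y'+\frac{\kappa y+w}{x}.$$

Integrating this identity gives

$$\Phi=\int_{-\pi}^\tau(\Omega+w)\,d\tau+O(A^{-1/2}),\qquad t=\tau+\pi+O(A^{-1/2}). \tag{A2}$$

In particular $\mathrm{Im}\,\Phi$ is bounded. Equation (A2) is the origin of the frequency shift $w$ in Eq. (7).

### 2. The Oscillatory Integral

Set $L=A^{1/10}$, and call the intervals $|\tau\pm\phi|\le L/\sqrt A$ the resonance windows.

Outside the windows, $|\Omega|$ is at least a constant times $Ad$, where $d$ is the distance from $\tau$ to $\{\pm\phi\}$. We write $e^{i\Phi}/x=(e^{i\Phi})'/i\Omega$ and integrate by parts. On any interval outside the windows, the change in $J$ is bounded by a constant times

$$\sqrt A\left[\sup\frac1{|\Omega|}+\int\left(\frac1{|\Omega|}+\frac{|\Omega'|}{|\Omega|^2}\right)d\tau\right]=O\!\left(\frac1L+\frac{\ln A}{\sqrt A}\right). \tag{A3}$$

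Inside a window, put $\tau=\mp\phi+\sigma/\sqrt A$. The amplitude $G/x$ is constant up to $O(LA^{-1/2})$. By Eq. (A2),

$$\Phi=\text{const}\pm\tfrac12\sigma^2\sin\phi+O(L^3A^{-1/2}).$$

The increment of $J$ is therefore a constant times the partial Fresnel integral of $e^{\pm i\sigma^2\sin\phi/2}$, with error $O(L^4A^{-1/2})=O(A^{-1/10})$. Partial Fresnel integrals are bounded independently of $L$, and the complete one is $\gamma e^{\pm i\pi/4}+O(1/L)$. Across a whole window,

$$\Delta J=\gamma e^{\pm i\pi/4}\,Ge^{i\Phi}\big|_{\tau=\mp\phi}+O(A^{-1/10}). \tag{A4}$$

By Eq. (A1), this is the kick (8).

### 3. Completion of the Estimate

Before the first window, Eqs. (A1) and (A3) show that $\zeta\tilde\zeta$ agrees with the kicked solution to $O(A^{-1/10})$. Integrating $w'=\zeta\tilde\zeta\sin\tau/2x$ gives the same agreement for $w$. Equation (A2) then gives it for $\Phi$, and Eq. (A1) for $\zeta$ and $\tilde\zeta$.

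Across the window, $w$ changes by $O(LA^{-1/2})$ and Eq. (A4) applies. We repeat these steps for the middle interval, the second window and the final interval.

It follows that $|\zeta|,|\tilde\zeta|,|w|\le M_0+O(A^{-1/10})$, including inside the windows. Here $M_0$ depends only on the kicked solution and on the bound for partial Fresnel integrals, and not on $M$. Take $M=M_0+1$. For large $A$ the assumed bound is never reached, so the solution and the estimates extend to $\tau=\pi$. For real data, $x>0$ throughout.

Both return maps are holomorphic in $(\zeta,\tilde\zeta,w,\eta)$. Applying the estimate on a slightly larger compact set, and using Cauchy's inequalities, gives the same error $O(A^{-1/10})$ for derivatives of every fixed order.

## Appendix B: Hypotheses of the Wang–Young Theorem

We use the following special case of the main theorem of Ref. [16]. Let $\mathcal X$ be the product of a closed interval and the closed unit disk. Let $\mathcal F_p(\xi,Y)$ be a $C^3$ family of maps from $\mathcal X$ into the interior of that interval, and put $f_p=\mathcal F_p(\cdot,0)$. Suppose that $f_p$ has one critical point $\hat\xi(p)$, and that at $p=p_*$:

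1. The critical point is nondegenerate and its forward orbit stays away from it. The Schwarzian derivative is negative and all periodic orbits are repelling. These conditions place $f_{p_*}$ in the Misiurewicz class used in Ref. [16]; see Ref. [20].
2. The critical value $f_p(\hat\xi(p))$ and its continuation $v(p)$ have different derivatives with respect to $p$. Here $v(p)$ is the nearby point whose itinerary under $f_p$ is that of the critical value at $p_*$.
3. The gradient $\nabla_Y\mathcal F$ is nonzero at $(\hat\xi,0)$.

Then every family of embeddings $T_p:\mathcal X\to\mathcal X$ that is sufficiently close to $(\mathcal F_p,0)$ in $C^3$, jointly in $(\xi,Y,p)$, has an SRB measure for a set of $p$ of positive Lebesgue measure.

We apply this to Eq. (20) with $|\xi|\le1.7$ and $-1.55\le p\le-1.54$. The image lies in $[-1.65,1.45]$, and condition 3 is immediate.

Let $c_j$ be the $j$th iterate of the critical point $\xi=0$. Then

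$$c_3+c_2=p\,(p^3+2p^2+2p+2). \tag{B1}$$

The cubic has positive derivative everywhere, and it changes sign on our parameter interval. Let $p_*$ be its zero. There $c_3=-c_2$, so $c_3$ is a fixed point, with multiplier $-2c_2<-1.6$. A quadratic map has negative Schwarzian derivative, and any non-repelling real cycle would attract its critical orbit. This establishes condition 1.

Finally, let $\xi_f(p)$ be the continuation of this fixed point. The continuation of the critical value satisfies $v^2+p=-\xi_f$, with $v(p_*)=p_*$. Setting $\Delta=c_2+\xi_f=p^2-v^2$, we find

$$c_3+c_2=(1-2\xi_f)\Delta+\Delta^2 .$$

The left side has a simple zero at $p_*$ by Eq. (B1), so $\Delta'(p_*)\neq0$. Hence $v'(p_*)\neq1$, which is condition 2.
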